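\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\db}{\bar\partial}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Be}{\mathcal B}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Sc}{\mathbf S}
\renewcommand{\Re}{\operatorname{Re}}

\title[The sharp dispersive estimate for Davey--Stewartson II]
{A proof of the sharp dispersive estimate for the defocusing Davey--Stewartson II equation}
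\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(q\) solve the integrable defocusing Davey--Stewartson II
equation with initial value \(q_0\in L^1\cap L^2\). Earlier decay
estimates for \(q\), and earlier \(L^1\to L^\infty\) bounds for its
scattering transform, have constants that depend on the size of the
data. We prove that
\(\|q(t)\|_\infty\le\|q_0\|_1/(2\pi|t|)\) for data of every size.
This is the estimate for the linear equation, with the same constant,
and the constant is optimal for every prescribed mass. We also find
the optimal bound and all extremal data when \(|q_0|\) is prescribed.
When \(q_0\) is only required to vanish outside a bounded open set
\(U\), the optimal bound is \(\gamma(U)/(2|t|)\), where \(\gamma\) is
analytic capacity. The proof lifts a M\"obius deformation of the time
axis to the solutions and expresses the resulting deficit at infinity
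as the integral of a nonnegative function.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The dispersive estimate for large data}
Write \(z=x+iy\), \(\partial=\frac12(\partial_x-i\partial_y)\), and
\(\db=\frac12(\partial_x+i\partial_y)\). The integrable
\emph{defocusing Davey--Stewartson II equation} is
\begin{equation}\label{eq:ds}
 i\partial_tq+(\partial^2+\db^2)q+(b+\bar b)q=0,
 \qquad b=-2\Be(|q|^2),\qquad q(0)=q_0,
\end{equation}
where \(\Be=\partial\db^{-1}\) is the Beurling transform. The other
usual normalizations are obtained by multiplying \(t\) and \(q\) by
constants. The equation is critical for the conserved mass
\(\|q\|_2^2\). Nachman, Regev, and Tataru~\cite{NRT20} proved that it
is globally well posed in \(L^2(\C)\).

For \(t\ne0\), put
\[
 \chi_t(z)=\exp\left(\frac{i\Re z^2}{2t}\right).
\]
If the cubic term in \eqref{eq:ds} is omitted, the solution is
\((2\pi|t|)^{-1}\chi_t*q_0\), and its modulus is at most
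\(\|q_0\|_1/(2\pi|t|)\). For large data the cubic term is not a small
perturbation, and the known results leave the following question open.
We write \(X=L^1(\C)\cap L^2(\C)\).

\begin{problem}\label{prob}
Is there an absolute constant \(c\) such that the solution of
\eqref{eq:ds} satisfies
\[
 \|q(t)\|_\infty\le c\,|t|^{-1}\|q_0\|_1
\]
for every \(q_0\in X\) and every \(t\ne0\)? If so, what is the least
such constant?
\end{problem}

The same question arises for the scattering transform that linearizes
\eqref{eq:ds}; see Beals and Coifman~\cite{BC89} and Sung~\cite{Sun94}.
For \(\mu\in X\), the system
\begin{equation}\label{eq:system}
 \db p=\mu\bar v,\qquad \db v=\mu\bar p,\qquad p-1,\ v\in L^4(\C)
\end{equation}
has a unique solution. Define
\begin{equation}\label{eq:sigma}
 \sigma(\mu)=\frac1\pi\int_\C\mu\bar p\,dA,
 \qquad
 \Sc q(k)=\sigma\bigl(e^{-2i\Re(kz)}q\bigr)\quad(k\in\C).
\end{equation}
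Up to complex conjugation and a unimodular constant, \(\Sc\) is the
transform studied in~\cite{NRT20}. It is a nonlinear version of the
Fourier transform, and it preserves the \(L^2\) norm.

For the scattering transform on the line, the \(L^1\to L^\infty\) bound
follows from Gronwall's inequality; see Muscalu, Tao, and
Thiele~\cite{MTT03}. That argument is not available for the elliptic
system \eqref{eq:system}. Brown~\cite{Bro01} estimated the multilinear
expansion of \(\Sc\) for potentials of small mass, and Nie and
Brown~\cite{NB11} proved a Hausdorff--Young inequality in that range.
For arbitrary mass, Nachman, Regev, and Tataru~\cite{NRT20} bounded
\(|\Sc q|\) by \(C(\|q\|_2)\) times the maximal function of the Fourier
transform of \(q\). Their constant comes from a concentration-compactness
argument. Decay of order \(1/|t|\) for \eqref{eq:ds} was proved by
Sung~\cite{Sun95}, and Perry~\cite{Per16} found the leading term for
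data in \(H^{1,1}\cap L^1\). Table~\ref{tab:progress} collects these
bounds. For the mass-critical nonlinear Schr\"odinger equation, Fan,
Killip, Vi\c{s}an, and Zhao~\cite{FKVZ24} proved dispersive estimates
whose constants also depend on the size of the data.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Quantity & Upper bound & Further hypotheses & Reference\\
\hline
\(\|\Sc q\|_\infty\) & \(C\|q\|_1\) & \(\|q\|_2\) small
 & Nie--Brown~\cite{NB11}\\
 & \(C(\|q\|_2)\|q\|_1\) & none & Nachman--Regev--Tataru~\cite{NRT20}\\
 & \(\|q\|_1/\pi\) & none & Theorem~\ref{thm:scattering}\\
\hline
\(|t|\,\|q(t)\|_\infty\) & \(C(q_0)\) & additional conditions on \(q_0\)
 & Sung~\cite{Sun95}\\
 & \(C(q_0)\) & \(q_0\in H^{1,1}\), \(|t|\) large & Perry~\cite{Per16}\\
 & \(\|q_0\|_1/(2\pi)\) & none & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\par\smallskip
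\caption{Uniform bounds for the scattering transform and for the
solution of \eqref{eq:ds}, with data in \(X\).}
\label{tab:progress}
\end{table}

We solve Problem~\ref{prob} by showing that the linear estimate holds
unchanged.

\begin{thm}\label{thm:main}
Let \(q\) be the solution of \eqref{eq:ds} with \(q_0\in X\), and let
\(t\ne0\). Then \(q(t)\) is continuous, tends to zero at infinity, and
satisfies
\[
 \|q(t)\|_\infty\le\frac{\|q_0\|_1}{2\pi|t|}.
\]
Equality holds only for \(q_0=0\). The constant \(1/(2\pi)\) cannot be
reduced, even if \(t\) and the norm \(\|q_0\|_2>0\) are prescribed.
\end{thm}

This is a consequence of the exact solution of an extremal problem.
Recall that the analytic capacity \(\gamma(K)\) of a compact set \(K\)
is the supremum of \(|g'(\infty)|=\lim_{z\to\infty}|zg(z)|\) over all
holomorphic functions \(g\) on \(\C\setminus K\) with \(|g|\le1\) and
\(g(\infty)=0\). For an open set \(U\), the capacity \(\gamma(U)\) is
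the supremum of \(\gamma(K)\) over compact sets \(K\subset U\).

\begin{thm}\label{thm:exact}
Fix \(t\ne0\).

\textup{(i)} Let \(m\in X\) be nonnegative. If \(|q_0|\le m\), then
\[
 \|q(t)\|_\infty\le\frac{\sigma(m)}{2|t|}.
\]
Equality holds if and only if
\(q_0(z)=\xi\,m(z)\,\overline{\chi_t(z-z_0)}\) for some
\(z_0\in\C\) and some \(\xi\in\C\) with \(|\xi|=1\).

\textup{(ii)} Let \(U\subset\C\) be bounded and open. Then
\[
 \sup\bigl\{\|q(t)\|_\infty:\ q_0\in L^2(\C),\ q_0=0\text{ outside }U\bigr\}
 =\frac{\gamma(U)}{2|t|}.
\]
\end{thm}

For example, every solution that starts in a disk of radius \(R\)
satisfies \(|q(t,z)|\le R/(2|t|)\), whatever its mass. For the
scattering transform we obtain a sharp Riemann--Lebesgue lemma.

\begin{thm}\label{thm:scattering}
For every \(q\in X\), the function \(\Sc q\) is continuous, tends to
zero at infinity, and satisfies
\[
 \|\Sc q\|_\infty\le\Sc(|q|)(0)\le\frac{\|q\|_1}\pi.
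\]
The constant \(1/\pi\) is optimal.
\end{thm}

The proof also extends the long-time asymptotics of~\cite{Per16} to
all data in \(X\); see Corollary~\ref{cor:asymptotics}.

\begin{rem}
Theorem~\ref{thm:scattering} is the \(L^1\) endpoint of a
Hausdorff--Young inequality with no dependence on the mass. Since
\(\Sc\) is nonlinear, it cannot simply be interpolated with the
Plancherel identity. We do not prove a mass-independent
\(L^r\to L^{r'}\) bound for \(1<r<2\).
\end{rem}

\subsection{High-level description of the proof}
Our plan resembles Zhang's proof of the Erd\H{o}s--Herzog--Piranian
lemniscate conjecture~\cite{Zha26}. Zhang lifts the M\"obius maps
\[
 M_\beta(w)=\frac w{1-\beta w}
\]
from the target plane to the space of polynomials, and lets \(\beta\)
send a point of the target circle to infinity. In the limit, the
difference from the model is a deficit given by the integral of a
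nonnegative function. We apply the same maps to the time axis.

\medskip\noindent
\(\bullet\)\enspace\textbf{Step I. Lifting a M\"obius deformation of the time axis.}
Suppose that we want to estimate \(q(T,0)\). The map \(M_{1/T}\) fixes
the initial time and sends \(T\) to infinity. After a dilation of the
space variable and a change of phase, it carries \(q\) to another
solution \(Q\) of \eqref{eq:ds}. The initial value of \(Q\) is
\(\chi_Tq_0\), which has the same modulus as \(q_0\).

\medskip\noindent
\(\bullet\)\enspace\textbf{Step II. Passing to the limit at infinity.}
The number \(\sigma(Q(s))\) does not depend on \(s\). As \(|s|\to\infty\),
its nonlinear part disappears through oscillation, and its linear part
tends to \(2|T|q(T,0)\). Hence
\[
 q(T,0)=\frac{\sigma(\chi_Tq_0)}{2|T|}.
\]
In~\cite{Zha26}, returning from the limit causes an error that has to be
absorbed by the deficit. Here the return is exact.

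\medskip\noindent
\(\bullet\)\enspace\textbf{Step III. Writing the deficit as a nonnegative integral.}
The model is the potential \(m=|q_0|\). Let \((p,v)\) be its solution
of \eqref{eq:system}. For any potential \(\mu\) with \(|\mu|\le m\), the
quotient of the two components of the solution is a function \(g\) with
values in the unit disk. If \(\mu\) has compact support, then
\(g'(\infty)=\sigma(\mu)\). Stokes' formula for \(gp^2\) expresses
\(\sigma(m)-\Re\sigma(\mu)\) as the integral of two nonnegative terms.
The function \(p\) plays the part of the square root of the derivative
in Zhang's formulas for length.

\medskip\noindent
\(\bullet\)\enspace\textbf{Step IV. Capacity and the extremal data.}
The same use of Stokes' formula, with \(g\) a competitor for analytic
capacity, shows that \(\sigma(\lambda\mathbf1_U)\to\gamma(U)\) as
\(\lambda\to\infty\). Finally, if the deficit vanishes, its two terms
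force \(\mu=m\).

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the results that we quote and derives
the elementary properties of \(\sigma\). Steps~I and~II occupy
Section~\ref{sec:deform}. Section~\ref{sec:deficit} contains Step~III and
proves the inequalities in Theorems~\ref{thm:main},
\ref{thm:exact}(i), and~\ref{thm:scattering}.
Section~\ref{sec:capacity} proves Theorem~\ref{thm:exact}(ii), and
Section~\ref{sec:equality} deals with equality and sharpness.

\subsection{Notation}
Integrals without a stated domain are over \(\C\) with respect to area.
We write \(\|\cdot\|_r\) for the norm of \(L^r(\C)\) and put
\(\|\mu\|_X=\|\mu\|_1+\|\mu\|_2\). Note that
\(\|\mu\|_{4/3}\le\|\mu\|_X\). The Schwartz space is \(\Sch\), and
\(C_0\) is the space of continuous functions that tend to zero at
infinity. The unit circle is \(\T\), and \(D(z,r)\) is the open disk
with center \(z\) and radius \(r\). The Cauchy transform is
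\[
 \Ca\varphi(z)=\frac1\pi\int\frac{\varphi(\zeta)}{z-\zeta}\,dA(\zeta),
 \qquad \db\Ca\varphi=\varphi,\qquad \partial\Ca\varphi=\Be\varphi.
\]

\subsection{Sources of the ideas}
Our strategy resembles that of~\cite{Zha26} but uses none of its theorems.
The lift in Step~I is the known pseudo-conformal symmetry of the
Davey--Stewartson systems; see Ghidaglia and Saut~\cite{GS90} and
Ozawa~\cite{Oza92}. The conservation of \(\sigma\) is the case \(k=0\)
of the known evolution law for \(\Sc\)~\cite{BC89,Sun94}. We verify both
facts in order to fix the constants. Lemma~\ref{lem:disk} uses the
similarity principle of Bers and Vekua~\cite{Vek62}.

The pairing with \(p^2\) is modeled on Garabedian's duality for
analytic capacity~\cite{Gar49}. The quantity \(\sigma(m)\) is a
continuous relative of Melnikov's discrete analytic
capacity~\cite{Mel95}. The closest precursor of the upper bound in
Theorem~\ref{thm:exact}(ii) is due to Astala and
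P\"aiv\"arinta~\cite{AP06}, who used Schwarz's lemma to bound by one the
scattering coefficient of a conductivity in the unit disk. For radial
potentials, \(\Sc q(0)\) was studied through a Riccati equation by
Assainova, Klein, McLaughlin, and Miller~\cite{AKMM19}. The inequality
\(|\sigma(\mu)|\le\sigma(|\mu|)\) was suggested by analogy with a
correlation inequality of Messager, Miracle-Sol\'e, and
Pfister~\cite{MMP78}.

\section{Preliminaries}\label{sec:prelim}

We use the boundedness of \(\Be\) on \(L^r\) for \(1<r<\infty\). By the
Hardy--Littlewood--Sobolev inequality and Fubini's theorem,
\begin{equation}\label{eq:hls}
 \|\Ca\varphi\|_4\le c\|\varphi\|_{4/3},\qquad
 \int\varphi\,\Ca\psi=-\int\psi\,\Ca\varphi
 \qquad(\varphi,\psi\in L^{4/3}).
\end{equation}
We quote two results from the theory of \eqref{eq:ds}.

\begin{lem}[{\cite{NRT20,Sun94}}]\label{lem:wp}
For every \(q_0\in L^2(\C)\), equation \eqref{eq:ds} has a unique
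solution in \(C(\R;L^2(\C))\cap L^4(\R\times\C)\). For each \(t\), the
map \(q_0\mapsto q(t)\) is continuous on \(L^2(\C)\). If
\(q_0\in\Sch\), then \(q\in C^1(\R;\Sch)\).
\end{lem}

\begin{lem}[{\cite[Theorem~1.1]{NRT20}}]\label{lem:nrt}
For every \(\mu\in L^2(\C)\), the real-linear operator
\(\eta\mapsto\db\eta-\mu\bar\eta\) is invertible from
\(\dot H^{1/2}(\C)\) to \(\dot H^{-1/2}(\C)\). The norm of its inverse is
bounded when \(\|\mu\|_2\) is bounded.
\end{lem}

The constant in Lemma~\ref{lem:nrt} is used only to justify limits.
For \(\mu\in L^2\), put \(T_\mu\varphi=\Ca(\mu\bar\varphi)\). By
\eqref{eq:hls}, this real-linear operator has norm at most
\(c\|\mu\|_2\) on \(L^4\). Recall that
\(L^{4/3}\subset\dot H^{-1/2}\) and \(\dot H^{1/2}\subset L^4\). Thus,
for \(\psi,\eta\in L^4\), the equation \((I-T_\mu)(\psi+\eta)=\psi\)
holds exactly when \(\eta\in\dot H^{1/2}\) and
\(\db\eta-\mu\bar\eta=\mu\bar\psi\). Lemma~\ref{lem:nrt} therefore gives
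a nondecreasing finite function \(N\) such that
\begin{equation}\label{eq:resolvent}
 \|(I-T_\mu)^{-1}\|_{L^4\to L^4}\le N(\|\mu\|_2).
\end{equation}

For \(\mu\in X\) and \(\xi\in\C\), it follows that
\begin{equation}\label{eq:W}
 W_\xi=\xi+(I-T_\mu)^{-1}(\bar\xi\,\Ca\mu)
\end{equation}
is the unique solution of \(W=\xi+\Ca(\mu\overline W)\) in
\(\xi+L^4\). It is real-linear in \(\xi\), so we may write
\(W_\xi=\xi p+\bar\xi v\). Comparing the coefficients of \(\xi\) and
\(\bar\xi\) gives
\begin{equation}\label{eq:integral-system}
 p=1+\Ca(\mu\bar v),\qquad v=\Ca(\mu\bar p).
\end{equation}
An entire function in \(L^4\) is zero, so \eqref{eq:integral-system} is
equivalent to \eqref{eq:system}. Conversely, any solution of
\eqref{eq:integral-system} has \(\xi p+\bar\xi v=W_\xi\) for all
\(\xi\). This proves the existence and uniqueness asserted in the
introduction. We call \((p,v)\) the \emph{pair} of \(\mu\).

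The pair of \(\xi\mu\) is \((p,\xi v)\) for \(\xi\in\T\), and the pair of
\(\lambda\mu(\lambda\,\cdot)\) is
\((p(\lambda\,\cdot),v(\lambda\,\cdot))\) for \(\lambda>0\). Hence
\begin{equation}\label{eq:symmetry}
 \sigma(\xi\mu)=\xi\sigma(\mu),\qquad
 \sigma\bigl(\lambda\mu(\lambda\,\cdot)\bigr)=\lambda^{-1}\sigma(\mu).
\end{equation}

\begin{lem}\label{lem:basic}
The maps \(\mu\mapsto(p-1,v)\in L^4\times L^4\) and
\(\mu\mapsto\sigma(\mu)\) are Lipschitz on bounded subsets of \(X\).
Moreover,
\begin{equation}\label{eq:remainder}
 \left|\pi\sigma(\mu)-\int\mu\right|
 \le N(\|\mu\|_2)\,\|\mu\|_2\,\|\Ca\mu\|_4\,\|\Ca\bar\mu\|_4.
\end{equation}
If \(m\in X\) is nonnegative and \((p,v)\) is its pair, then
\begin{equation}\label{eq:energy}
 \pi\sigma(m)=\int m\bigl(|p|^2+|v|^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
We have \(p=(W_1-iW_i)/2\) and \(v=(W_1+iW_i)/2\). The first Lipschitz
bound follows from \eqref{eq:W}, \eqref{eq:resolvent}, and the
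resolvent identity. The second follows from the first and
\(\pi\sigma(\mu)=\int\mu+\int\mu(\bar p-1)\).

Equations \eqref{eq:resolvent} and \eqref{eq:W} also give
\(\|v\|_4\le N(\|\mu\|_2)\|\Ca\mu\|_4\). By \eqref{eq:hls} and
\eqref{eq:integral-system},
\[
 \int\bar\mu(p-1)=\int\bar\mu\,\Ca(\mu\bar v)
 =-\int\mu\bar v\,\Ca\bar\mu.
\]
H\"older's inequality now proves \eqref{eq:remainder}. In the same way,
for the pair of \(m\),
\[
 \int m|p|^2-\pi\sigma(m)=\int m\bar p\,\Ca(m\bar v)
 =-\int m\bar v\,\Ca(m\bar p)=-\int m|v|^2.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:c0}
The transform \(\Sc\) is a continuous map from \(X\) to \(C_0\).
\end{cor}

\begin{proof}
Put \(e_k(z)=e^{-2i\Re(kz)}\). Multiplication by \(e_k\) is an isometry
of \(X\) and is strongly continuous in \(k\). By Lemma~\ref{lem:basic},
\(\Sc\) maps \(X\) continuously into the bounded continuous functions
with the supremum norm. By density, it remains to show that
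\(\Sc q(k)\to0\) as \(k\to\infty\) when \(q\in\Sch\). The identity
\(e_kq=(i/k)(\partial(e_kq)-e_k\partial q)\) gives
\[
 \|\Ca(e_kq)\|_4\le c|k|^{-1}\bigl(\|q\|_4+\|\partial q\|_{4/3}\bigr).
\]
Now use \eqref{eq:remainder} and the ordinary Riemann--Lebesgue lemma.
\end{proof}

\section{Deforming the time axis}\label{sec:deform}

In this section we write \(L=\partial^2+\db^2\). A \emph{Schwartz
solution} on an interval \(J\) is a function in \(C^1(J;\Sch)\) that
satisfies the differential equation in \eqref{eq:ds}.

\subsection{The deformed solution}
Let \(\beta\in\R\). If \(s=M_\beta(t)\) and \(\rho=1+\beta s\), then
\(\rho=1/(1-\beta t)\) and \(t=s/\rho\).

\begin{lem}\label{lem:lift}
Let \(q\) be a Schwartz solution on \(\R\). Then
\begin{equation}\label{eq:lift}
 Q(s,\zeta)=\frac1\rho\exp\left(\frac{i\beta\Re\zeta^2}{2\rho}\right)
 q\left(\frac s\rho,\frac\zeta\rho\right),\qquad \rho=1+\beta s,
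\end{equation}
is a Schwartz solution on the interval where \(\rho>0\).
\end{lem}

\begin{proof}
Put \(\theta=\beta(\zeta^2+\bar\zeta^2)/(4\rho)\) and
\[
 Y=\frac{i\beta}{\rho^2}\bigl(\zeta\,\partial q+\bar\zeta\,\db q\bigr)
 +\left(\frac{i\beta}\rho
 -\frac{\beta^2(\zeta^2+\bar\zeta^2)}{4\rho^2}\right)q,
\]
where \(q\) and its derivatives are evaluated at
\((s/\rho,\zeta/\rho)\). Since \(d(s/\rho)/ds=\rho^{-2}\), the chain
rule gives
\[
 LQ=\rho^{-1}e^{i\theta}\bigl(\rho^{-2}Lq+Y\bigr),\qquad
 i\partial_sQ=\rho^{-1}e^{i\theta}\bigl(i\rho^{-2}\partial_tq-Y\bigr).
\]
The Beurling transform commutes with dilations, so
\(\Be(|Q|^2)(\zeta)=\rho^{-2}\Be(|q|^2)(\zeta/\rho)\). The left-hand side
of the equation for \(Q\) is therefore \(\rho^{-3}e^{i\theta}\) times the
left-hand side of the equation for \(q\).
\end{proof}

\subsection{A conserved coefficient}

\begin{lem}\label{lem:conserved}
If \(q\) is a Schwartz solution on an interval \(J\), then
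\(\sigma(q(t))\) is constant on \(J\).
\end{lem}

\begin{proof}
\emph{Step 1. Regularity and decay.}
Fix \(\xi\in\C\), and let \(W\) be given by \eqref{eq:W} with
\(\mu=q(t)\). The map \(t\mapsto W-\xi\in L^4\) is of class \(C^1\), and
\begin{equation}\label{eq:Wt}
 (I-T_q)\partial_tW=\Ca\bigl((\partial_tq)\overline W\bigr).
\end{equation}
From \(\db W=q\overline W\) and \(\partial W=\Be(q\overline W)\), it
follows by induction that \(W-\xi\) and all its spatial derivatives lie
in \(L^4\). They are therefore bounded, and \(q\overline W\in\Sch\).

If \(\varphi\in\Sch\) has integral zero, two applications of the
identity \(z\Ca\varphi=\Ca(z\varphi)+\pi^{-1}\int\varphi\) give
\(\Ca\varphi=O(|z|^{-2})\). This applies to
\(\partial^2W=\Ca(\partial^2(q\overline W))\) and to
\(b=-2\Ca(\partial|q|^2)\). Hence the smooth function
\[
 Z=i\bigl(\partial^2W+bW-q\,\overline{\partial W}
       +(\db q)\overline W\bigr)
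\]
is \(O(|z|^{-2})\) at infinity.

\emph{Step 2. The time derivative of \(W\).}
Using \(\db W=q\overline W\), \(\partial\overline W=\bar qW\), and
\(\db b=-2\partial|q|^2\), we compute
\[
\begin{aligned}
 \db\partial^2W
 &=(\partial^2q)\overline W
   +(2\bar q\,\partial q+q\,\partial\bar q)W+|q|^2\partial W,\\
 \db(bW)&=-2(\bar q\,\partial q+q\,\partial\bar q)W+bq\overline W,\\
 \db\bigl(-q\,\overline{\partial W}+(\db q)\overline W\bigr)
 &=-q\,\overline{\partial^2W}+(\db^2q)\overline W,\\
 q\overline Z
 &=-i\bigl(q\,\overline{\partial^2W}+\bar bq\overline W
   -|q|^2\partial W+q(\partial\bar q)W\bigr).
\end{aligned}
\]
Consequently,
\begin{equation}\label{eq:Z}
 \db Z-q\overline Z=i\bigl(Lq+(b+\bar b)q\bigr)\overline W
 =(\partial_tq)\overline W.
\end{equation}
Since \(Z\in L^4\), it solves the same integral equation \eqref{eq:Wt} as
\(\partial_tW\). Thus \(\partial_tW=Z\). By \eqref{eq:Z}, Stokes' formula,
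and the decay of \(Z\),
\[
 \frac d{dt}\int q\overline W
 =\int\bigl((\partial_tq)\overline W+q\overline Z\bigr)=\int\db Z=0.
\]
Finally, \(\int q\overline W=\pi\bar\xi\sigma(q)+\xi\int q\bar v\), and
\(\xi\) was arbitrary.
\end{proof}

\subsection{The limit as the marked time goes to infinity}

\begin{lem}\label{lem:oscillation}
As \(\tau\to0\) through nonzero real values,
\[
 \frac{\sigma(\chi_\tau\varphi)}{2|\tau|}=\varphi(0)+O(|\tau|^{1/2}),
\]
uniformly for \(\varphi\) in a bounded subset of \(\Sch\).
\end{lem}

\begin{proof}
The quantity \((2\pi|\tau|)^{-1}\int\chi_\tau\varphi\) is the value at
zero of \(e^{i\tau L}\varphi\). By Fourier inversion, it equals
\(\varphi(0)+O(|\tau|)\). In view of \eqref{eq:remainder} and
\(\overline{\chi_\tau\varphi}=\chi_{-\tau}\bar\varphi\), it is enough to
prove that
\begin{equation}\label{eq:oscillation}
 \|\Ca(\chi_\tau\varphi)\|_4=O(|\tau|^{3/4}).
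\end{equation}

Put \(\delta=|\tau|^{1/2}\). Fix a smooth function \(\kappa\) that equals
one on \(D(0,1)\) and is supported in \(D(0,2)\). Write
\[
 \varphi=\varphi_0+z\psi,\qquad
 \varphi_0(z)=\kappa(z/\delta)\varphi(z).
\]
Then \(\|\varphi_0\|_{4/3}=O(\delta^{3/2})\). The function \(\psi\)
vanishes on \(D(0,\delta)\) and satisfies \(|\psi|\le c|z|^{-1}\) and
\(|\partial\psi|\le c|z|^{-2}\). Hence
\(\|\psi\|_4+\|\partial\psi\|_{4/3}=O(\delta^{-1/2})\).
Since \(z\chi_\tau=-2i\tau\,\partial\chi_\tau\), we have
\[
 \Ca(\chi_\tau\varphi)=\Ca(\chi_\tau\varphi_0)
 -2i\tau\bigl(\Be(\chi_\tau\psi)-\Ca(\chi_\tau\partial\psi)\bigr).
\]
Its \(L^4\) norm is \(O(\delta^{3/2}+|\tau|\delta^{-1/2})\), which is
\eqref{eq:oscillation}.
\end{proof}

\begin{prop}\label{prop:formula}
Let \(q\) be the solution of \eqref{eq:ds} with \(q_0\in X\), and let
\(T\ne0\). Then \(q(T)\) has a representative in \(C_0\), given by
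\begin{equation}\label{eq:formula}
 q(T,z_0)=\frac1{2|T|}\,\sigma\bigl(\chi_T(\cdot-z_0)\,q_0\bigr)
 =\frac{\chi_T(z_0)}{2|T|}\,\Sc(\chi_Tq_0)\left(\frac{z_0}{2T}\right).
\end{equation}
\end{prop}

\begin{proof}
The second equality follows from \eqref{eq:symmetry} and
\(\chi_T(z-z_0)=\chi_T(z_0)e^{-i\Re(z_0z)/T}\chi_T(z)\).

Suppose first that \(q_0\in\Sch\). Both \eqref{eq:ds} and \(\sigma\) are
invariant under translations, so we may take \(z_0=0\). Apply
Lemma~\ref{lem:lift} with \(\beta=1/T\). For \(t\) between \(0\) and
\(T\), with \(t\ne T\), put \(\tau=T-t\) and \(s=M_\beta(t)\). Then
\(\rho=|T|/|\tau|\) and \(\beta\rho=1/\tau\), so \eqref{eq:lift} becomes
\[
 Q(s,\zeta)=\rho^{-1}\bigl(\chi_\tau q(t)\bigr)(\zeta/\rho).
\]
By Lemma~\ref{lem:conserved} and \eqref{eq:symmetry},
\[
 \sigma(\chi_Tq_0)=\sigma(Q(0))=\sigma(Q(s))
 =\frac{|T|}{|\tau|}\,\sigma\bigl(\chi_\tau q(t)\bigr).
\]
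Let \(t\to T\). The functions \(q(t)\) converge to \(q(T)\) in \(\Sch\).
By Lemma~\ref{lem:oscillation}, the last expression tends to
\(2|T|q(T,0)\).

For general \(q_0\in X\), choose Schwartz data converging to \(q_0\) in
\(X\). The left-hand sides of \eqref{eq:formula} converge in \(L^2\) by
Lemma~\ref{lem:wp}. The right-hand sides converge in \(C_0\) by
Corollary~\ref{cor:c0}. The two limits agree almost everywhere.
\end{proof}

\begin{cor}\label{cor:asymptotics}
For every \(q_0\in X\), as \(t\to\pm\infty\),
\[
 \sup_{z\in\C}\left|q(t,z)-\frac{\chi_t(z)}{2|t|}\,
 \Sc q_0\left(\frac z{2t}\right)\right|=o(|t|^{-1}).
\]
\end{cor}

\begin{proof}
By dominated convergence, \(\chi_tq_0\to q_0\) in \(X\). Apply
Corollary~\ref{cor:c0} in \eqref{eq:formula}.
\end{proof}

\section{The deficit at infinity}\label{sec:deficit}

\subsection{A map into the unit disk}

\begin{lem}\label{lem:disk}
Let \(\mu\) be bounded with compact support, and let \((p,v)\) be its
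pair. Then \(p\) and \(v\) are continuous, belong to
\(W^{1,4}_{\rm loc}\), and satisfy \(|v|<|p|\) everywhere. The quotient
\(f=v/p\) is holomorphic off the support of \(\mu\), and
\begin{equation}\label{eq:riccati}
 \db f=\mu\,\frac{\bar p}p\,(1-|f|^2),\qquad
 f(\infty)=0,\qquad f'(\infty)=\sigma(\mu).
\end{equation}
Furthermore,
\begin{equation}\label{eq:exponential}
 p=\exp\Ca\left(\mu\,\frac{\bar p}p\,\bar f\right),
\end{equation}
and, whenever \(\|\mu\|_X\le A\),
\begin{equation}\label{eq:reciprocal}
 \int_{D(0,R)}\frac{dA}{|p|^2-|v|^2}\le c(R,A)<\infty.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1. The functions \(W_\xi\) have no zeros.}
Fix \(\xi\in\T\). Since \(\mu\overline{W_\xi}\) lies in \(L^4\) and has
compact support, \(W_\xi\) belongs to \(W^{1,4}_{\rm loc}\), is
continuous, and tends to \(\xi\) at infinity. Put
\(a=\mu\overline{W_\xi}/W_\xi\), with \(a=0\) where \(W_\xi=0\), and let
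\(h_\xi=\Ca a\). Then \(|a|\le|\mu|\), so \(h_\xi\) is also continuous,
belongs to \(W^{1,4}_{\rm loc}\), and vanishes at infinity. We have
\(\db(W_\xi e^{-h_\xi})=0\). By Weyl's lemma and Liouville's theorem,
\begin{equation}\label{eq:similarity}
 \xi p+\bar\xi v=W_\xi=\xi e^{h_\xi}.
\end{equation}
If \(|p|=|v|\) at some point, the left-hand side of
\eqref{eq:similarity} vanishes there for a suitable \(\xi\in\T\), which
is impossible. Since \((p,v)\to(1,0)\) at infinity, connectedness gives
\(|v|<|p|\) on \(\C\).

\emph{Step 2. The equation for the quotient.}
By \eqref{eq:system},
\(\db f=\mu(|p|^2-|v|^2)/p^2\). By \eqref{eq:integral-system},
\(zv(z)\to\sigma(\mu)\) as \(z\to\infty\). This proves
\eqref{eq:riccati}. The argument of Step~1, applied to
\(\db p=(\mu\bar v/p)p\), proves \eqref{eq:exponential}.

\emph{Step 3. Averaging in \(\xi\).}
Parseval's identity for the geometric series and
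\eqref{eq:similarity} give
\[
 \frac1{|p|^2-|v|^2}
 =\frac1{2\pi}\int_\T\frac{|d\xi|}{|p|^2\,|1+\bar\xi^2f|^2}
 =\frac1{2\pi}\int_\T e^{-2\Re h_\xi}\,|d\xi|.
\]
We have \(\|h_\xi\|_4+\|\nabla h_\xi\|_2\le cA\), uniformly in \(\xi\).
Trudinger's inequality~\cite{Tru67} implies that
\(\int_{D(0,R)}e^{2|h|}\) is bounded when \(h\) ranges over a bounded
subset of \(W^{1,2}(D(0,R))\). This proves \eqref{eq:reciprocal}.
\end{proof}

\subsection{Comparison with a nonnegative potential}

If \(G\in W^{1,1}_{\rm loc}\) is holomorphic near infinity and vanishes
at infinity, Stokes' formula on a large disk gives
\begin{equation}\label{eq:stokes}
 \pi G'(\infty)=\int\db G.
\end{equation}

\begin{lem}\label{lem:pairing}
Let \(m\ge0\) be bounded with compact support, and let \((p,v)\) be its
pair. If \(g\in W^{1,4}_{\rm loc}\) is holomorphic near infinity and
\(g(\infty)=0\), then
\begin{equation}\label{eq:pairing}
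 \pi g'(\infty)=\int p^2\,\db g+2\int m\,gp\bar v.
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{eq:stokes} to \(G=gp^2\), and use \(p(\infty)=1\) and
\(\db p=m\bar v\).
\end{proof}

\begin{prop}\label{prop:deficit}
Let \(\mu,m\in X\) satisfy \(|\mu|\le m\). Denote the pair of \(\mu\) by
\((P,V)\) and the pair of \(m\) by \((p,v)\). Then \(|V|<|P|\) almost
everywhere. With \(g=V/P\), we have
\begin{equation}\label{eq:kernel}
 \pi\sigma(\mu)=\int\mu\,\frac{\overline P}P\,(1-|g|^2),
 \qquad
 P=\exp\Ca\left(\mu\,\frac{\overline P}P\,\bar g\right),
\end{equation}
and
\begin{equation}\label{eq:deficit}
 \pi\bigl(\sigma(m)-\Re\sigma(\mu)\bigr)
 \ge\int m\,|v-gp|^2
 +\int(1-|g|^2)\left(m|p|^2-\Re\Bigl(\mu\,p^2\,\frac{\overline P}P\Bigr)\right).
\end{equation}
Both integrands on the right are nonnegative.
\end{prop}

\begin{proof}
The last assertion follows from \(|g|<1\) and \(|\mu|\le m\).

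\emph{Step 1. Bounded potentials with compact support.}
In this case \eqref{eq:kernel} follows from Lemma~\ref{lem:disk} and
\eqref{eq:stokes}. By \eqref{eq:riccati} and \eqref{eq:pairing},
\[
 \pi\sigma(\mu)=\int(1-|g|^2)\,\mu\,p^2\,\frac{\overline P}P
 +2\int m\,gp\bar v.
\]
Subtract the real part of this identity from \eqref{eq:energy}, and use
\[
 |p|^2+|v|^2-2\Re(gp\bar v)=|v-gp|^2+(1-|g|^2)|p|^2.
\]
This gives \eqref{eq:deficit} with equality.

\emph{Step 2. The general case.}
Let \(E_j=\{z:|z|\le j,\ m(z)\le j\}\), and put
\(\mu_j=\mu\mathbf1_{E_j}\) and \(m_j=m\mathbf1_{E_j}\). These potentials
converge to \(\mu\) and \(m\) in \(X\). By Lemma~\ref{lem:basic},
\(\sigma(\mu_j)\to\sigma(\mu)\) and \(\sigma(m_j)\to\sigma(m)\). Along a
subsequence, their pairs \((P_j,V_j)\) and \((p_j,v_j)\) converge almost
everywhere to \((P,V)\) and \((p,v)\).

Fatou's lemma and \eqref{eq:reciprocal} show that
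\(\liminf_j(|P_j|^2-|V_j|^2)^{-1}\) is finite almost everywhere. Hence
\(|V|<|P|\) almost everywhere. In particular, \(g_j=V_j/P_j\to g\) and
\(\overline{P_j}/P_j\to\overline P/P\) almost everywhere.

Dominated convergence in \(L^1\), with majorant \(m\), gives the first
identity in \eqref{eq:kernel}. Similarly,
\(\mu_j(\overline{P_j}/P_j)\overline{g_j}\) converges in \(L^{4/3}\).
Its Cauchy transform converges in \(L^4\), and hence almost everywhere
along a further subsequence. This gives the second identity. Finally,
Fatou's lemma applied to the equality in Step~1 gives \eqref{eq:deficit}.
\end{proof}

\begin{cor}\label{cor:comparison}
If \(\mu,m\in X\) and \(|\mu|\le m\), then
\begin{equation}\label{eq:comparison}
 |\sigma(\mu)|\le\sigma(m)\le\frac{\|m\|_1}\pi.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:symmetry}, we may multiply \(\mu\) by a unimodular constant
so that \(\sigma(\mu)\ge0\). The first inequality then follows from
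\eqref{eq:deficit}. The second follows from \eqref{eq:kernel} with
\(\mu=m\).
\end{proof}

We can now prove the inequalities stated in the introduction. Taking
\(\mu=e^{-2i\Re(kz)}q\) and \(m=|q|\) in \eqref{eq:comparison} gives the
inequality in Theorem~\ref{thm:scattering}, and \(\Sc q\in C_0\) by
Corollary~\ref{cor:c0}. If \(|q_0|\le m\), then
Proposition~\ref{prop:formula} and \eqref{eq:comparison} give
\(q(t)\in C_0\) and
\[
 2|t|\,|q(t,z_0)|=\bigl|\sigma\bigl(\chi_t(\cdot-z_0)q_0\bigr)\bigr|
 \le\sigma(m)\le\frac{\|m\|_1}\pi\qquad(z_0\in\C).
\]
This is the inequality in Theorem~\ref{thm:exact}(i). The choice
\(m=|q_0|\) gives the inequality in Theorem~\ref{thm:main}.

\section{Data with prescribed support}\label{sec:capacity}

\begin{prop}\label{prop:capacity}
Let \(U\subset\C\) be bounded and open. If \(\mu\in L^2(\C)\) vanishes
outside \(U\), then \(|\sigma(\mu)|\le\gamma(U)\). Moreover,
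\[
 \lim_{\lambda\to\infty}\sigma(\lambda\mathbf1_U)=\gamma(U).
\]
\end{prop}

\begin{proof}
\emph{Step 1. The upper bound.}
Suppose that \(\mu\) is bounded and has compact support \(K\subset U\).
The function \(f\) of Lemma~\ref{lem:disk} is admissible in the
definition of \(\gamma(K)\), so
\(|\sigma(\mu)|=|f'(\infty)|\le\gamma(U)\). Every \(\mu\) in the statement
is a limit in \(X\) of such potentials. Lemma~\ref{lem:basic} completes
the proof of the first assertion.

\emph{Step 2. The lower bound.}
Let \(K\subset U\) be compact, and let \(g_0\) be admissible in the
definition of \(\gamma(K)\). Extend \(g_0\) by zero on \(K\), and convolve
it with a nonnegative radial mollifier of sufficiently small support.
The resulting function \(g\) is smooth and satisfies \(|g|\le1\). By the
mean value property, it agrees with \(g_0\) outside a compact subset of
\(U\). In particular, \(g'(\infty)=g_0'(\infty)\), and \(\db g\) is bounded
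and vanishes outside \(U\).

Let \((p,v)\) be the pair of \(m=\lambda\mathbf1_U\). Then
\(|\db g|\le\lambda^{-1}\|\db g\|_\infty\,m\) and
\(2|gp\bar v|\le|p|^2+|v|^2\). By \eqref{eq:pairing} and \eqref{eq:energy},
\[
 |g_0'(\infty)|\le\left(1+\frac{\|\db g\|_\infty}\lambda\right)
 \sigma(\lambda\mathbf1_U).
\]
Let \(\lambda\to\infty\), and then take the supremum over \(g_0\) and
\(K\). This gives
\(\liminf_{\lambda\to\infty}\sigma(\lambda\mathbf1_U)\ge\gamma(U)\).
\end{proof}

Theorem~\ref{thm:exact}(ii) follows. Indeed, \eqref{eq:formula} and the
first assertion of Proposition~\ref{prop:capacity} bound the supremum by
\(\gamma(U)/(2|t|)\). For \(q_0=\lambda\mathbf1_U\overline{\chi_t}\), the
same formula gives \(2|t|q(t,0)=\sigma(\lambda\mathbf1_U)\), which tends to
\(\gamma(U)\).

\begin{eg}
Let \(m=\lambda\mathbf1_{D(0,1)}\), and let \(I_0,I_1\) be the modified
Bessel functions. For \(z=re^{i\theta}\) with \(r\le1\), the pair of
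\(m\) is
\[
 p=\frac{I_0(2\lambda r)}{I_0(2\lambda)},\qquad
 v=e^{-i\theta}\,\frac{I_1(2\lambda r)}{I_0(2\lambda)}.
\]
For \(r\ge1\), it is \(p=1\) and \(v=I_1(2\lambda)/(zI_0(2\lambda))\). This
follows from \(I_0'=I_1\) and \((xI_1(x))'=xI_0(x)\). Thus, among data
supported in the unit disk with \(|q_0|\le\lambda\), the largest value
of \(2|t|\,\|q(t)\|_\infty\) is \(I_1(2\lambda)/I_0(2\lambda)\). This
ratio is asymptotic to the linear value \(\lambda\) as \(\lambda\to0\),
and it tends to \(1\) as \(\lambda\to\infty\).
\end{eg}

\section{Equality cases}\label{sec:equality}

We first decide when the two inequalities in \eqref{eq:comparison} are
equalities.

\begin{lem}\label{lem:rigidity}
Let \(\mu,m\in X\) satisfy \(|\mu|\le m\). If \(\sigma(\mu)=\sigma(m)\),
then \(\mu=m\) almost everywhere. If \(\pi\sigma(m)=\|m\|_1\), then
\(m=0\) almost everywhere.
\end{lem}

\begin{proof}
Use the notation of Proposition~\ref{prop:deficit}, and put \(f=v/p\).
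The proposition also applies with \(m\) in place of \(\mu\). In
particular, \(p\ne0\) almost everywhere.

Suppose that \(\sigma(\mu)=\sigma(m)\). Both integrands in
\eqref{eq:deficit} then vanish almost everywhere. The first gives \(g=f\)
on \(\{m>0\}\). Since \(|g|<1\) and
\(|\mu p^2\overline P/P|\le m|p|^2\), the second gives
\begin{equation}\label{eq:phases}
 \mu\,\frac{\overline P}P=m\,\frac{\bar p}p.
\end{equation}
Hence \(\mu(\overline P/P)\bar g=m(\bar p/p)\bar f\) almost everywhere on
\(\C\). The exponential formula in \eqref{eq:kernel} gives \(P=p\), and
\eqref{eq:phases} then gives \(\mu=m\).

Suppose next that \(\pi\sigma(m)=\|m\|_1\). By \eqref{eq:kernel},
\(\pi\sigma(m)\le\int m(1-|f|^2)\). Thus \(v=0\) almost everywhere on
\(\{m>0\}\). The function \(v=\Ca(m\bar p)\) belongs to
\(W^{1,4/3}_{\rm loc}\), so its gradient vanishes almost everywhere on
its zero set. It follows that \(m\bar p=\db v=0\) almost everywhere on
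\(\{m>0\}\). Since \(p\ne0\) almost everywhere, this set has measure
zero.
\end{proof}

We now finish the proof of Theorem~\ref{thm:exact}(i). Suppose that
equality holds. Since \(q(t)\in C_0\), its modulus attains its maximum at
some point \(z_0\). By \eqref{eq:formula} and \eqref{eq:symmetry}, there is
\(\xi\in\T\) such that \(\mu=\bar\xi\chi_t(\cdot-z_0)q_0\) satisfies
\(\sigma(\mu)=\sigma(m)\). Lemma~\ref{lem:rigidity} gives \(\mu=m\), so
\(q_0\) has the stated form. Conversely, for data of that form,
\eqref{eq:formula} gives \(2|t|q(t,z_0)=\xi\sigma(m)\).

If equality holds in Theorem~\ref{thm:main}, then
\(\pi\sigma(|q_0|)=\|q_0\|_1\), and Lemma~\ref{lem:rigidity} gives
\(q_0=0\).

It remains to show that the constants in Theorems~\ref{thm:main}
and~\ref{thm:scattering} are optimal. Fix \(A>0\). For small
\(\varepsilon>0\) and \(0<\delta<1\), put
\[
 m=\varepsilon\mathbf1_{D(0,1)}+\frac a\delta\,\mathbf1_{D(3,\delta)},
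 \qquad a=\sqrt{A^2/\pi-\varepsilon^2}.
\]
Then \(\|m\|_2=A\) and \(\|m\|_1=\pi(\varepsilon+a\delta)\). By
\eqref{eq:comparison} and \eqref{eq:remainder},
\[
 \sigma(m)\ge\sigma(\varepsilon\mathbf1_{D(0,1)})
 =\varepsilon+O(\varepsilon^3).
\]
Taking \(\delta=\varepsilon^2\) and letting \(\varepsilon\to0\), we obtain
\(\pi\sigma(m)/\|m\|_1\to1\). Since \(\Sc m(0)=\sigma(m)\), the constant
in Theorem~\ref{thm:scattering} is optimal. The data
\(q_0=m\overline{\chi_t}\) have \(\|q_0\|_2=A\) and
\(2|t|q(t,0)=\sigma(m)\). This proves the last assertion of
Theorem~\ref{thm:main}.

\begin{thebibliography}{AKMM19}

\bibitem[AKMM19]{AKMM19}
O.~Assainova, C.~Klein, K.~McLaughlin, and P.~Miller,
\emph{A study of the direct spectral transform for the defocusing
Davey--Stewartson II equation in the semiclassical limit},
Comm. Pure Appl. Math. \textbf{72} (2019).

\bibitem[AP06]{AP06}
K.~Astala and L.~P\"aiv\"arinta,
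\emph{Calder\'on's inverse conductivity problem in the plane},
Ann. of Math. (2) \textbf{163} (2006), 265--299.

\bibitem[BC89]{BC89}
R.~Beals and R.~R. Coifman,
\emph{Linear spectral problems, non-linear equations and the
\(\db\)-method}, Inverse Problems \textbf{5} (1989), 87--130.

\bibitem[Bro01]{Bro01}
R.~M. Brown,
\emph{Estimates for the scattering map associated with a
two-dimensional first-order system},
J. Nonlinear Sci. \textbf{11} (2001), 459--471.

\bibitem[FKVZ24]{FKVZ24}
C.~Fan, R.~Killip, M.~Vi\c{s}an, and Z.~Zhao,
\emph{Dispersive decay for the mass-critical nonlinear Schr\"odinger
equation}, arXiv preprint, 2024.

\bibitem[Gar49]{Gar49}
P.~R. Garabedian,
\emph{Schwarz's lemma and the Szeg\H{o} kernel function},
Trans. Amer. Math. Soc. \textbf{67} (1949), 1--35.

\bibitem[GS90]{GS90}
J.-M. Ghidaglia and J.-C. Saut,
\emph{On the initial value problem for the Davey--Stewartson systems},
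Nonlinearity \textbf{3} (1990), 475--506.

\bibitem[Mel95]{Mel95}
M.~S. Melnikov,
\emph{Analytic capacity: discrete approach and curvature of measure},
Sb. Math. \textbf{186} (1995), 827--846.

\bibitem[MMP78]{MMP78}
A.~Messager, S.~Miracle-Sol\'e, and C.~Pfister,
\emph{Correlation inequalities and uniqueness of the equilibrium state
for the plane rotator ferromagnetic model},
Comm. Math. Phys. \textbf{58} (1978), 19--29.

\bibitem[MTT03]{MTT03}
C.~Muscalu, T.~Tao, and C.~Thiele,
\emph{A Carleson type theorem for a Cantor group model of the
scattering transform}, Nonlinearity \textbf{16} (2003), 219--246.

\bibitem[NRT20]{NRT20}
A.~Nachman, I.~Regev, and D.~Tataru,
\emph{A nonlinear Plancherel theorem with applications to global
well-posedness for the defocusing Davey--Stewartson equation and to
the inverse boundary value problem of Calder\'on},
Invent. Math. \textbf{220} (2020), 395--451; arXiv:1708.04759.

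\bibitem[NB11]{NB11}
Z.~Nie and R.~M. Brown,
\emph{Estimates for a family of multi-linear forms},
J. Math. Anal. Appl. \textbf{377} (2011), 79--87.

\bibitem[Oza92]{Oza92}
T.~Ozawa,
\emph{Exact blow-up solutions to the Cauchy problem for the
Davey--Stewartson systems},
Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 345--349.

\bibitem[Per16]{Per16}
P.~A. Perry,
\emph{Global well-posedness and long-time asymptotics for the
defocussing Davey--Stewartson II equation in \(H^{1,1}(\C)\)},
J. Spectr. Theory \textbf{6} (2016), 429--481; arXiv:1110.5589.

\bibitem[Sun94]{Sun94}
L.-Y. Sung,
\emph{An inverse scattering transform for the Davey--Stewartson II
equations, I, II, III},
J. Math. Anal. Appl. \textbf{183} (1994), 121--154, 289--325, 477--494.

\bibitem[Sun95]{Sun95}
L.-Y. Sung,
\emph{Long-time decay of the solutions of the Davey--Stewartson II
equations}, J. Nonlinear Sci. \textbf{5} (1995), 433--452.

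\bibitem[Tru67]{Tru67}
N.~S. Trudinger,
\emph{On imbeddings into Orlicz spaces and some applications},
J. Math. Mech. \textbf{17} (1967), 473--483.

\bibitem[Vek62]{Vek62}
I.~N. Vekua, \emph{Generalized analytic functions},
Pergamon Press, 1962.

\bibitem[Zha26]{Zha26}
T.~Zhang,
\emph{A proof of the Erd\H{o}s--Herzog--Piranian lemniscate conjecture},
arXiv:2611.12830, 2026.

\end{thebibliography}
\end{document}
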